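\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\length}{length}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Nef cones via the Bogomolov inequality]{Nef cones of Hilbert schemes of points\\ via the Bogomolov inequality}
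\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective surface. Bolognese, Huizenga, Lin, Riedl, Schmidt, Woolf and Zhao constructed extremal nef divisors on the Hilbert schemes $X^{[n]}$ using Bridgeland stability and the Positivity Lemma of Bayer and Macr\`i. We give a short proof that these divisors are nef and extremal which uses neither tool. The degree of such a divisor on a curve in $X^{[n]}$ is read off from one torsion-free sheaf on $X$, and its sign is found from the Bogomolov inequality by induction on the rank. We recover their nef cones for surfaces of Picard rank one, under a weaker bound on $n$, and for del Pezzo surfaces of degree $1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A divisor on a projective variety is \emph{nef} if it has nonnegative degree on every curve. To locate the boundary of the nef cone, one looks for nef divisors which have degree zero on some curve; we call these \emph{extremal}. This paper concerns extremal nef divisors on the Hilbert scheme $X^{[n]}$ of $n\geq 2$ points on a smooth projective surface $X$ over $\C$. We write $L^{[n]}$ for the divisor on $X^{[n]}$ induced by a divisor $L$ on $X$, and $B$ for the divisor of nonreduced schemes.

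The classical source of nef divisors is an $(n-1)$-very ample line bundle $L$, for which $L^{[n]}-\frac12B$ is basepoint-free. This often fails to reach the boundary. Bolognese, Huizenga, Lin, Riedl, Schmidt, Woolf and Zhao \cite{BHL} reached it on every surface, for large $n$, by another route. They find the largest wall for ideal sheaves in a half-plane of Bridgeland stability conditions, and apply the Positivity Lemma \cite{BM} on that wall. This route depends on the construction of stability conditions on surfaces \cite{Bri,AB}, on the structure of their walls \cite{Mac}, and, through the Positivity Lemma, on the sheaves of t-structures of Abramovich and Polishchuk \cite{AP}.

We show that slope stability of sheaves is enough. Fix an ample divisor $H$, put $d=H^2$, and fix a divisor $D$ such that $-D$ is effective and nonzero. Following \cite{BHL}, a nonzero effective divisor $L$ is \emph{critical} if $L\sim-D$ or $H\cdot L<-H\cdot D$. Critical divisors fall into finitely many numerical classes \cite[Ex.~V.1.11]{Har}, so we may set
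\[
\tau(L)=\frac{2n+L^2+2D\cdot L}{2H\cdot L},\qquad
\tau=\max_{L\text{ critical}}\tau(L),\qquad
\eta=\frac{(H\cdot D)^2+dD^2}{2d}.
\]
The following is the main theorem of \cite{BHL}, in its explicit form \cite[Theorem 1.1, Corollary 3.7, Theorem 3.11]{BHL}.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective surface, and let
\[
\Theta=\tfrac12K_X^{[n]}+\tau H^{[n]}-D^{[n]}-\tfrac12B .
\]
\begin{enumerate}
\item If $n\geq\eta$, then $\Theta$ is nef.
\item There is a critical divisor $L$ with $\tau=\tau(L)$ for all $n\gg0$. For $n\gg 0$ the divisor $\Theta$ is extremal, and it is orthogonal to the curve traced by a $g^1_n$ on any member of $|L|$.
\item If $n\geq \eta$, then the Gieseker wall in the $(H,D)$-slice is given by $\OO_X(-L)$ for any critical $L$ with $\tau(L)=\tau$. The divisor attached to this wall is a positive multiple of $\Theta$.
\end{enumerate}
\end{theorem}

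Part (3) is a statement about stability conditions. It is the only place where they appear, and nothing else depends on it.

The idea of the proof is as follows. A curve $T$ in $X^{[n]}$ gives an ideal sheaf on $T\times X$. We twist it by a very positive line bundle from $T$ and push it forward to a sheaf $G$ on $X$. By Riemann--Roch, $-\Theta\cdot T$ is a linear function $\phi(G)$ of the Chern character of $G$. The sheaf $G$ embeds in a direct sum of ideal sheaves, and it has no quotient of very negative slope. Project $G$ to one of the ideal sheaves, and discard the image along with the low-slope part of the kernel. The Bogomolov inequality shows that this does not decrease $\phi$. What remains has the same two properties and smaller rank, so $\phi(G)\leq 0$ by induction.

The outcome is a numerical criterion for nefness, Theorem \ref{thm:criterion}, which also yields the other results in the introduction of \cite{BHL}.

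\begin{theorem}\label{thm:rankOne}
Suppose $\Pic X=\Z H$ with $H$ ample, and let $a$ be the least positive integer such that $aH$ is effective. If $a=1$ or $2n\geq a(2a-1)H^2$, then
\begin{equation}\label{eq:star}\tag{$\ast$}
\frac12K_X^{[n]}+\left(\frac a2+\frac n{aH^2}\right)H^{[n]}-\frac12B
\end{equation}
is nef. If moreover a curve in $|aH|$ has a $g^1_n$, as it does when $n\geq p_a(aH)+1$, then this pencil is orthogonal to \eqref{eq:star}, and $\Nef(X^{[n]})$ is spanned by \eqref{eq:star} and $H^{[n]}$.
\end{theorem}

In \cite{BHL} nefness is proved for $n\geq a^2H^2$, and by a separate argument for $2n>H^2$ when $a=1$. Their examples of hypersurfaces and cyclic covers are recovered in Corollary \ref{cor:examples}.

\begin{theorem}\label{thm:delPezzo}
If $X$ is a del Pezzo surface of degree $1$, then $\NE(X^{[n]})$ is generated by a curve contracted by the Hilbert--Chow morphism together with the classes $C_{[n]}$ traced by a $g^1_n$ on $C$, where $C$ is one of the $240$ $(-1)$-curves or an anticanonical curve.
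\end{theorem}

Our proof of Theorem \ref{thm:delPezzo} uses the single polarization $-K_X$. It needs neither the Weyl group nor the extremal rays of $\Nef(X)$, which are the subject of the erratum to \cite{BHL}.

Several ingredients come from earlier work. The sheaf $G$ is the Fourier--Mukai transform which Bayer and Macr\`i use to prove the Positivity Lemma \cite[\S3]{BM}, and an analogue for bundles on curves is an exercise in \cite[\S2]{MS}. The slope estimate in Lemma \ref{lem:step} descends from the bounds on higher rank walls in \cite{ABCH}, \cite{CH} and \cite[Lemma 3.1]{BHL}. The study of linear series through kernel bundles and the Bogomolov inequality goes back to Lazarsfeld \cite{Laz} and Reider \cite{Rei}. What we add is the induction of Proposition \ref{prop:induction} and the restriction argument of Proposition \ref{prop:kernel}, which together replace the theory of stability conditions. The later treatments of the general problem that we know all use the Positivity Lemma. They include the Picard rank one account of Macr\`i and Schmidt \cite{MS} and the Reider-type theorem of Bertram, Fleck, Pan and Sullivan \cite{BFPS}. Classical methods have been applied to particular surfaces, for instance in \cite{BC} and \cite{Raha}.

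\section{Preliminaries}\label{sec:prelim}

\subsection{Divisors and curves on $X^{[n]}$}

The map $L\mapsto L^{[n]}$ extends linearly to the real N\'eron--Severi space $N^1(X)$, and takes nef classes to nef classes. A curve contracted by the Hilbert--Chow morphism has degree zero on every $L^{[n]}$ and negative degree on $B$. If $h^1(\OO_X)=0$, then $B$ and the classes $L^{[n]}$ span $N^1(X^{[n]})$ \cite{Fog}.

Let $T$ be a smooth connected projective curve, and let $\pi:T\times X\to T$ and $p:T\times X\to X$ be the projections. A morphism $T\to X^{[n]}$ is the same as a subscheme $\cZ\subset T\times X$, finite and flat of degree $n$ over $T$. We write $Z_t\subset X$ for its fibers. The tautological bundle of a line bundle $\Lambda$ on $X$ has first Chern class $\Lambda^{[n]}-\frac12B$ (see \cite{Lehn} and \cite[\S5]{EGL}), so
\begin{equation}\label{eq:taut}
\deg\pi_*(\OO_\cZ\otimes p^*\Lambda)=(\Lambda^{[n]}-\tfrac12B)\cdot T.
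\end{equation}

For $M\in N^1(X)$ we define a divisor class, and a quadratic function on $N^1(X)$, by
\[
\Theta_M=(M+\tfrac12K_X)^{[n]}-\tfrac12B,\qquad q(\xi)=\tfrac12\xi^2-M\cdot\xi+n .
\]

A $g^1_n$ on an integral curve $C\subset X$ is a line bundle $\cN$ of degree $n$ with a two-dimensional space of sections. We allow base points. By Riemann--Roch, one exists if $n\geq p_a(C)+1$. Its members trace a rational curve $C_{[n]}$ in $X^{[n]}$.

\begin{lemma}\label{lem:pencil}
We have $\Lambda^{[n]}\cdot C_{[n]}=\Lambda\cdot C$ and $\frac12B\cdot C_{[n]}=n+p_a(C)-1$. In particular, $\Theta_M\cdot C_{[n]}=-q(C)$.
\end{lemma}
\begin{proof}
The family $\cZ$ is a divisor in $\PP^1\times C$ with ideal $\OO(-1)\boxtimes\cN^{-1}$. Twisting its ideal sequence by $\Lambda$ and pushing forward to $\PP^1$ shows that the degree in \eqref{eq:taut} is
\[
\chi(\Lambda|_C\otimes\cN^{-1})=\Lambda\cdot C-n+1-p_a(C).
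\]
This gives the first two formulas, and the third follows by adjunction.
\end{proof}

\subsection{Slope stability}

Fix an ample divisor $H$ with $H^2=d$. The slope of a nonzero torsion-free sheaf $F$ is $H\cdot c_1(F)/\rk F$. Such a sheaf has a Harder--Narasimhan filtration, whose factors are torsion-free and semistable of decreasing slopes. The Bogomolov inequality says that a semistable torsion-free sheaf $N$ of rank $k$ has $2k\ch_2(N)\leq c_1(N)^2$. See \cite[Theorems 1.6.7 and 3.4.1]{HL}.

Given $M\in N^1(X)$ and a real number $b>0$, we use two additive functions on coherent sheaves:
\[
\phi(F)=\ch_2(F)+M\cdot c_1(F)+n\rk F,\qquad \deg_bF=H\cdot c_1(F)+b\rk F.
\]
For a divisor $L$ and a finite scheme $Z'$ we have
\begin{equation}\label{eq:rankOne}
\phi(I_{Z'}(-L))=q(L)-\length Z'.
\end{equation}
For a semistable sheaf $N$ of rank $k$ with $c_1(N)=-L$, the Bogomolov inequality reads
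\begin{equation}\label{eq:bog}
\phi(N)\leq k\,q(L/k).
\end{equation}
We call a torsion-free sheaf \emph{$b$-positive} if each of its nonzero torsion-free quotients has $\deg_b>0$. Equivalently, all its Harder--Narasimhan factors have slope greater than $-b$.

\section{Kernel sheaves and the nef cone}\label{sec:nef}

All of our nef divisors come from the next criterion, which we prove in the first two subsections.

\begin{theorem}\label{thm:criterion}
Let $H$ be ample, let $M\in N^1(X)$, and let $b>0$. Assume that
\begin{enumerate}
\item[(a)] $q(L)\leq0$ for every nonzero effective divisor $L$ with $H\cdot L<b$, and
\item[(b)] $q(L/k)\leq0$ for every integer $k\geq1$ and every divisor $L$ with $kb\leq H\cdot L<(k+1)b$.
\end{enumerate}
Then $\Theta_M$ is nef.
\end{theorem}

\subsection{Bounding subsheaves of sums of ideals}

We assume (a) and (b) in this subsection.

\begin{lemma}\label{lem:step}
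Let $F$ be a $b$-positive sheaf, let $Z\in X^{[n]}$, and let $f:F\to I_Z$ be a nonzero map. Let $F'\subset\ker f$ be the term of the Harder--Narasimhan filtration formed by the factors of slope greater than $-b$. Then $\phi(F)\leq\phi(F')$.
\end{lemma}
\begin{proof}
Let $J$ be the image of $f$, and let $N_1,\dots,N_s$ be the Harder--Narasimhan factors of $\ker f$ of slope at most $-b$. Then
\[
\phi(F)=\phi(F')+\phi(J)+\textstyle\sum_j\phi(N_j),
\]
and we show that $\phi(J)$ and each $\phi(N_j)$ are nonpositive.

Write $J=I_{Z'}(-L)$, with $Z'$ finite and $L$ effective or zero. If $L=0$, then $Z'\supset Z$, and $\phi(J)\leq 0$ by \eqref{eq:rankOne}. Otherwise, $b$-positivity of $F$ gives $H\cdot L<b$, and $\phi(J)\leq q(L)\leq0$ by (a).

The sheaf $F/F'$ is built from $J$ and the $N_j$ by extensions, so it is nonzero and torsion-free. Since $\deg_bJ\leq b$ and every $\deg_bN_j\leq0$, for each $i$ we get
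\[
0<\deg_b(F/F')=\deg_bJ+\textstyle\sum_j\deg_bN_j\leq b+\deg_bN_i .
\]
Thus $-b<\deg_bN_i\leq0$. If $N_i$ has rank $k$ and $c_1(N_i)=-L_i$, this says that $kb\leq H\cdot L_i<(k+1)b$. Hence $\phi(N_i)\leq0$ by \eqref{eq:bog} and (b).
\end{proof}

\begin{proposition}\label{prop:induction}
If $F$ is a $b$-positive subsheaf of $I_{Z_1}\oplus\dots\oplus I_{Z_r}$, where $Z_1,\dots,Z_r\in X^{[n]}$, then $\phi(F)\leq0$.
\end{proposition}
\begin{proof}
Induct on the rank, starting from $F=0$. If $F\neq0$, apply Lemma \ref{lem:step} to a nonzero projection $F\to I_{Z_i}$. The sheaf $F'$ satisfies the same hypotheses and has smaller rank, so $\phi(F)\leq\phi(F')\leq0$.
\end{proof}

\subsection{The kernel sheaf of a curve}

Let $T\to X^{[n]}$ be a morphism from a smooth connected projective curve, and let $\cI$ be the ideal of the family $\cZ\subset T\times X$. For a line bundle $A$ on $T$, put
\[
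G=p_*(\cI\otimes\pi^*A).
\]

\begin{proposition}\label{prop:kernel}
Fix $b>0$. If $A$ is a sufficiently high power of an ample line bundle, then
\begin{enumerate}
\item $G$ embeds in a finite direct sum of the ideals $I_{Z_t}$,
\item $\phi(G)=-\Theta_M\cdot T$, and
\item $G$ is $b$-positive.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $V=H^0(A)$ and $P=p_*(\OO_\cZ\otimes\pi^*A)$. By Serre vanishing we may assume that $H^1(A)=0$, and that $\cI\otimes\pi^*A$ and $\OO_\cZ\otimes\pi^*A$ have no higher direct images under $p$. There is then an exact sequence
\[
0\to G\to V\otimes\OO_X\to P\to0 .
\]

(1) Evaluation at $t\in T$ is a map $V\otimes\OO_X\to\OO_X$ which carries $G$ into $I_{Z_t}$. The sum of the evaluations at more than $\deg A$ distinct points is injective.

(2) Let $\Lambda$ be a line bundle on $X$. We compute the Euler characteristic of $\OO_\cZ\otimes\pi^*A\otimes p^*\Lambda$ by pushing it forward to $X$ and to $T$. As $P$ has rank zero, Riemann--Roch and \eqref{eq:taut} give
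\[
\ch_2(P)+(\Lambda-\tfrac12K_X)\cdot c_1(P)=(\Lambda^{[n]}-\tfrac12B)\cdot T+n\dim V .
\]
Both sides are affine functions of $\Lambda$, so they also agree at $\Lambda=M+\frac12K_X$. Thus $\phi(P)=\Theta_M\cdot T+n\dim V$, and $\phi(G)=n\dim V-\phi(P)=-\Theta_M\cdot T$.

(3) Choose $m>n/b$ with $mH$ very ample, and a general smooth curve $\Gamma\in|mH|$. Then $Y=\cZ\cap(T\times\Gamma)$ is finite. We claim that for $A$ large, $G|_\Gamma$ has a filtration by line bundles of degree at least $-n$.

Since $\cZ$ is finite and flat over $T$, it is a curve without embedded points. So the equation of $T\times\Gamma$ is a nonzerodivisor on $\OO_\cZ$, and
\[
0\to\cI\otimes p^*\OO_X(-\Gamma)\to\cI\to I_Y\to0
\]
is exact, where $I_Y\subset\OO_{T\times\Gamma}$. Twisting and pushing forward gives $G|_\Gamma\cong p_*(I_Y\otimes\pi^*A)$.

Choose points $t_1,\dots,t_s\in T$, with repetitions allowed, such that $Y\subset\Delta_s\times\Gamma$, where $\Delta_j=t_1+\dots+t_j$. These choices do not depend on $A$, so we may assume $H^1(A(-\Delta_s))=0$. Filter $I_Y=J_0\supset\dots\supset J_s$ by the ideals
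\[
J_j=I_Y\cap\OO_{T\times\Gamma}(-\Delta_j\times\Gamma).
\]
The quotient $J_{j-1}/J_j$ is an ideal in $\OO(-\Delta_{j-1}\times\Gamma)|_{t_j\times\Gamma}\cong\OO_\Gamma$. It contains the ideal of $Z_{t_j}\cap\Gamma$, because $J_{j-1}\supset I_Y\cdot\OO(-\Delta_{j-1}\times\Gamma)$. It is therefore a line bundle of degree at least $-n$ on $t_j\times\Gamma$. The last term is $J_s=\OO(-\Delta_s\times\Gamma)$, and $p_*(J_s\otimes\pi^*A)$ is a trivial bundle. After twisting by $\pi^*A$, neither $J_s$ nor the quotients have higher direct images. Pushing the filtration forward proves the claim.

A quotient of a line bundle on $\Gamma$ is that line bundle or a torsion sheaf. By the claim, every rank $r$ quotient of $G|_\Gamma$ thus has degree at least $-nr$. If $Q$ is a torsion-free quotient of $G$ of rank $r>0$, then $Q|_\Gamma$ has rank $r$ and degree $mH\cdot c_1(Q)$. Hence $H\cdot c_1(Q)\geq-nr/m>-br$.
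\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $T$ be the normalization of an integral curve in $X^{[n]}$. Propositions \ref{prop:kernel} and \ref{prop:induction} give $\Theta_M\cdot T=-\phi(G)\geq0$.
\end{proof}

\subsection{Critical divisors}

Hypothesis (b) can usually be checked with the Hodge index theorem.

\begin{corollary}\label{cor:hodge}
Suppose $M^2\geq2n$, and put $R=\sqrt{d(M^2-2n)}$ and $b=H\cdot M-R$. If $0<H\cdot M\leq3R$, then $b>0$ and \textup{(b)} holds. So $\Theta_M$ is nef provided that $q(L)\leq0$ for all nonzero effective $L$ with $H\cdot L<b$.
\end{corollary}
\begin{proof}
The Hodge index theorem gives $R^2\leq(H\cdot M)^2-2nd$, so $b>0$. Applied to $\xi-M$, it gives
\begin{equation}\label{eq:hodge}
2d\,q(\xi)=d(\xi-M)^2-R^2\leq(H\cdot\xi-H\cdot M)^2-R^2 .
\end{equation}
Thus $q(\xi)\leq0$ whenever $b\leq H\cdot\xi\leq H\cdot M+R$. This range contains $[b,2b]$ because $H\cdot M\leq3R$. The classes in (b) satisfy $b\leq H\cdot(L/k)<2b$.
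\end{proof}

For the rest of this section we take $M=\tau H-D$, so that $\Theta_M$ is the divisor $\Theta$ of Theorem \ref{thm:main}. For every nonzero effective $L$,
\begin{equation}\label{eq:qtau}
q(L)=(\tau(L)-\tau)\,H\cdot L .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (1) and (2)]
Put $e=-H\cdot D>0$. Since $-D$ is critical and $n\geq\eta$,
\[
\tau\geq\tau(-D)=\frac{2n-D^2}{2e}\geq\frac e{2d}>0 .
\]
We have $M^2-2n=\tau^2d-2q(-D)\geq\tau^2d$, so $R\geq\tau d$. Therefore
\begin{equation}\label{eq:check}
0<H\cdot M=\tau d+e\leq3\tau d\leq3R,\qquad b=H\cdot M-R\leq e .
\end{equation}
A nonzero effective $L$ with $H\cdot L<b$ is thus critical, and $q(L)\leq0$ by \eqref{eq:qtau}. Corollary \ref{cor:hodge} proves (1).

For (2), choose a critical $L$ of least degree $H\cdot L$, and subject to this make $L^2+2D\cdot L$ as large as possible. For each critical $L'$, the number $\tau(L')$ is an affine function of $n$ with slope $1/(H\cdot L')$. There are finitely many such functions, so $\tau=\tau(L)$ for $n\gg0$. Any $C\in|L|$ is integral, since a proper nonzero subdivisor would be critical of smaller degree. Once $n\geq p_a(C)+1$ it has a $g^1_n$, and $\Theta\cdot C_{[n]}=-q(L)=0$ by Lemma \ref{lem:pencil}.
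\end{proof}

The two remarks below recover refinements from \cite{BHL}. They are not needed for the theorems in the introduction.

\begin{remark}\label{rem:sharp}
The bound $n\geq\eta$ was used only to get $\tau>0$ and $H\cdot M\leq3R$. The first holds when $2n>D^2$. Since $(H\cdot M)^2-R^2=2nd+(H\cdot D)^2-dD^2$, the second is equivalent to
\[
\left(\frac Rd\right)^2\geq\frac{2nd+(H\cdot D)^2-dD^2}{8d^2}.
\]
These are the hypotheses of \cite[Theorem 3.6]{BHL}, and our proofs of parts (1) and (3) apply under them without change.
\end{remark}

\begin{remark}
As in \cite[Lemma 3.10]{BHL}, the nef divisor $\Theta$ is extremal whenever some critical $C$ has $\tau(C)=\tau$ and $p_a(C)\leq n-1$. If $C$ is integral, use Lemma \ref{lem:pencil}. If not, we use a standard device for connected curves (compare \cite{CFM}). Write $C=C_1+C_2$ with $C_1,C_2$ nonzero and effective, and with $m=C_1\cdot C_2$ minimal. Both $C_i$ are critical and
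\[
0=q(C)=q(C_1)+q(C_2)+m-n,
\]
so $m\geq n$. If $C_1=C'+C''$ with $C',C''$ nonzero and effective, adding the inequalities $C'\cdot(C''+C_2)\geq m$ and $C''\cdot(C'+C_2)\geq m$ gives $2C'\cdot C''\geq m>0$. So $C_1$ is numerically connected. Hence $h^0(\OO_{C_1})=1$ \cite[\S II.12]{BHPV} and $p_a(C_1)\geq0$, and likewise for $C_2$. Now
\[
n-1\geq p_a(C)=p_a(C_1)+p_a(C_2)+m-1
\]
forces $m=n$ and $p_a(C_1)=q(C_1)=0$. Replace $C$ by $C_1$ and repeat until the curve is integral.
\end{remark}

\subsection{The Gieseker wall}

We now explain how Lemma \ref{lem:step} gives part (3) of Theorem \ref{thm:main}, beginning with the definitions.

For real $\beta$, put $b_\beta=-H\cdot(D+\beta H)$. Let $\cT_\beta$ consist of the sheaves whose Harder--Narasimhan slopes, modulo torsion, all exceed $-b_\beta$. Let $\cF_\beta$ consist of the torsion-free sheaves with all slopes at most $-b_\beta$. The \emph{$(H,D)$-slice} is the family of stability conditions, indexed by $(\beta,\alpha)$ with $\alpha>0$, with heart $\cA_\beta=\langle\cF_\beta[1],\cT_\beta\rangle$ and central charge
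\[
Z_{\beta,\alpha}=-\ch_2^{D+\beta H}+\tfrac12\alpha^2d\rk+i\deg_{b_\beta},
\]
where $\ch^{E}=e^{-E}\ch$ \cite{Bri,AB}. The slope is $\nu=-\Re Z_{\beta,\alpha}/\Im Z_{\beta,\alpha}$. In the region $b_\beta>0$, the numerical walls for $I_Z$ are nested semicircles, and a subobject of $I_Z$ of equal slope at one point of a wall remains one along that wall \cite{Mac}. The \emph{Gieseker wall} is the largest wall on which some ideal sheaf has a proper nonzero subobject of equal slope. The divisor which \cite{BM} attaches to a point of this wall has degree $\Im(-Z_{\beta,\alpha}(Rp_*\cI)/Z_{\beta,\alpha}(I_Z))$ on a curve $T$.

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Put $\rho=R/d$ and $u=\beta+\tau$, so that $D+\beta H=uH-M$ and $b_\beta=H\cdot M-ud$. Expanding the central charge gives
\begin{equation}\label{eq:charge}
-\Re Z_{\beta,\alpha}=\phi-u\deg_{b_\beta}+\tfrac d2(\rho^2-u^2-\alpha^2)\rk .
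\end{equation}
Let $W$ be the semicircle $u^2+\alpha^2=\rho^2$. On $W$, an object with $\deg_{b_\beta}>0$ has the slope of $I_Z$ exactly when $\phi$ vanishes on it. Take a critical curve $C$ with $\tau(C)=\tau$, and a length $n$ scheme $Z\subset C$. At $u=0$ we have $b_\beta=H\cdot M>H\cdot C$, so $\OO_X(-C)$ is a subobject of $I_Z$ in $\cA_\beta$. As $\phi(\OO_X(-C))=q(C)=0$, it destabilizes $I_Z$ along $W$.

Any larger wall meets the ray $u=\rho$, on which $b_\beta=b$. It is enough to show that every $I_Z$ is stable on this ray. Let $F\subset I_Z$ be a nonzero subobject in $\cA_\beta$. The cohomology sequence shows that $F$ is a sheaf in $\cT_\beta$ and that the kernel of $F\to I_Z$ lies in $\cF_\beta$. So $F$ is torsion-free and $b$-positive, and Lemma \ref{lem:step} applies with $F'=0$ to give $\phi(F)\leq0$. Also $0<\deg_bF\leq\deg_bI_Z=b$. By \eqref{eq:charge},
\[
\nu(F)+\rho=\frac{\phi(F)-\frac12\alpha^2d\rk F}{\deg_bF}\leq-\frac{\alpha^2d}{2b}=\nu(I_Z)+\rho .
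\]
Equality requires $\rk F=1$, $\deg_bF=b$ and $\phi(F)=0$, that is, $F=I_Z$. Thus $W$ is the Gieseker wall.

Finally, $Rp_*\cI$ and $G$ differ numerically by a multiple of the class of $I_Z$, so $\phi(Rp_*\cI)=-\Theta\cdot T$. On $W$ we have $Z_{\beta,\alpha}=-\phi+(u+i)\deg_{b_\beta}$. The attached divisor is therefore $\Theta/(b_\beta(1+u^2))$.
\end{proof}

\begin{remark}
If $n>\eta$, we also get the description of destabilizing subobjects in \cite[Corollary 3.7]{BHL}. Here $H\cdot M<3R$. Work at a point of $W$ where $b_\beta$ is slightly larger than $b$. By \eqref{eq:hodge}, hypotheses (a) and (b) hold for $b_\beta$, and (b) holds strictly. A proper nonzero subobject $F\subset I_Z$ of equal slope has $\phi(F)=0$. So no factors $N_j$ occur in the proof of Lemma \ref{lem:step}, and $F=\OO_X(-L)$ with $q(L)=0$ and $H\cdot L\leq b\leq e$. If $H\cdot L<e$, then $L$ is critical. If $H\cdot L=e$, then equality holds in \eqref{eq:hodge}, so $L$ is numerically equivalent to $-D$. When only one critical class attains $\tau$, no such subobject properly contains another, so $F$ and $I_Z/F$ are the Jordan--H\"older factors.
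\end{remark}

\section{Picard rank one examples}

When $\Pic X=\Z H$, hypothesis (b) can be checked by hand.

\begin{proof}[Proof of Theorem \ref{thm:rankOne}]
Take $b=ad$ and $M=\left(\frac a2+\frac n{ad}\right)H$. Then $\Theta_M$ is the divisor \eqref{eq:star}, and
\[
q(xH)=\frac d2\,(x-a)\left(x-\frac{2n}{ad}\right).
\]
Hypothesis (a) is empty by the choice of $a$. In (b) we have $L=\ell H$ with $ka\leq\ell\leq ka+a-1$, so $a\leq\ell/k\leq2a-1$. On this interval $q(xH)\leq0$ if $a=1$ or $2n/(ad)\geq2a-1$. Hence $\Theta_M$ is nef.

Every $C\in|aH|$ is integral and has $q(C)=0$, so a $g^1_n$ on it is orthogonal to $\Theta_M$. The nef class $H^{[n]}$ is orthogonal to the curves contracted by the Hilbert--Chow morphism. Since $\Pic X$ is discrete, $h^1(\OO_X)=0$ and $N^1(X^{[n]})$ has dimension two. The two classes therefore span the nef cone.
\end{proof}

\begin{corollary}\label{cor:examples}
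Suppose that either $X\subset\PP^3$ is a smooth surface of degree $d$ and $n\geq d-1$, or $X\to\PP^2$ is a smooth cyclic cover of degree $d$ and $n\geq d$. If the pullback $H$ of the hyperplane class generates $\Pic X$, then $\Nef(X^{[n]})$ is spanned by $H^{[n]}$ and the divisor \eqref{eq:star} with $a=1$.
\end{corollary}
\begin{proof}
A smooth plane section has a $g^1_{d-1}$, by projection from one of its points. The preimage of a general line in $\PP^2$ has a $g^1_d$. Add base points to obtain a $g^1_n$, and apply Theorem \ref{thm:rankOne}.
\end{proof}

By the Noether--Lefschetz theorem and its analogue in weighted projective space, the hypothesis on $\Pic X$ holds for a very general surface of degree $d\geq4$ and for a very general cyclic cover of general type. These are the surfaces of \cite[Theorem 1.3]{BHL}.

\section{Del Pezzo surfaces of degree one}

Let $X$ be a del Pezzo surface of degree $1$. Its cone of curves is generated by the $240$ $(-1)$-curves \cite{Man}. We take $H=-K_X$, so that $d=1$.

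An effective divisor $L$ with $H\cdot L=1$ is integral. It satisfies $L^2=2p_a(L)-1$ by adjunction. By the Hodge index theorem $L^2\leq1$, with equality only if $L\in|{-K_X}|$. So $L$ is a $(-1)$-curve or an anticanonical curve, and in both cases it has a $g^1_n$ for every $n\geq2$.

\begin{proof}[Proof of Theorem \ref{thm:delPezzo}]
By duality, it suffices to show that a class $\Lambda^{[n]}-\frac c2B$ which is nonnegative on the listed curves is nef. The contracted curve gives $c\geq0$. If $c=0$, then $\Lambda$ is nonnegative on all $(-1)$-curves, so $\Lambda$ and $\Lambda^{[n]}$ are nef.

Otherwise scale so that $c=1$, and write $\Lambda=(n-1)H+N$. By Lemma \ref{lem:pencil}, nonnegativity on the curves $C_{[n]}$ says exactly that $N$ is nef and $H\cdot N\geq1$. Since $N^{[n]}$ is nef, we may replace $N$ by $N/(H\cdot N)$ and assume that $H\cdot N=1$.

Our class is now $\Theta_M$ with $M=(n-\frac12)H+N$. In the notation of Corollary \ref{cor:hodge},
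\[
H\cdot M=n+\tfrac12,\qquad R^2=(n-\tfrac32)(n+\tfrac12)+N^2\geq(n-\tfrac32)(n+\tfrac12).
\]
For $n\geq2$ we have $n+\frac12\leq9(n-\frac32)$, so $H\cdot M\leq3R$. Also $R\geq n-\frac32$, so $b\leq2$. A nonzero effective $L$ with $H\cdot L<b$ thus has degree $1$, and $L_{[n]}$ is one of the listed classes. Hence $q(L)=-\Theta_M\cdot L_{[n]}\leq0$, and Corollary \ref{cor:hodge} shows that $\Theta_M$ is nef.
\end{proof}

\end{document}
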